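\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Sym}{Sym}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}}
{\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\title{Parametric Galois covers of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field and $G$ a finite group of nilpotency class at most $2$ or, more generally, a finite $2$-Engel group. Finitely many $k$-regular Galois covers of affine space of group $G$ are shown to specialize to all Galois extensions of $k$ of group $G$, although $G$ may have no generic polynomial over any field of characteristic $0$. If $k=\Qq$ and $|G|$ is odd, one cover suffices. A consequence is that there are only finitely many $R$-equivalence classes of $G$-extensions of $k$. Another is that, for $|G|$ odd, the Beckmann--Black lifting property holds over $\Qq$ with any number of prescribed fibers; the same statement is false over $\Qq(\sqrt6)$. We also show that the parametric dimension of a group can be exponentially smaller than its essential dimension.
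\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Suppose $k$ is a number field and $G$ a finite group. By a {\it $k$-regular family} of group $G$, we mean a geometrically connected \'etale Galois cover $Y\rightarrow U$ of group $G$, defined over $k$, where $U$ is open in some affine space $\Aa^m_k$. Its fibers above the points of $U(k)$ are $G$-extensions of $k$. A set of families is {\it $k$-parametric} if every $G$-extension of $k$ occurs in this way. In terms of equations, one asks for polynomials $P(T_1,\ldots,T_m,Z)$, with $k$-regular splitting field of group $G$, whose specializations yield all Galois extensions of $k$ of group contained in $G$.

Hilbert's approach to inverse Galois theory produces $G$-extensions of $k$ by specializing one such family. Whether {\it all} of them can be reached by finitely many families is a much stronger question. The answer is positive if $G$ has a generic polynomial over $k$. Generic polynomials, however, already fail to exist in nilpotency class $2$: Saltman's counter-examples to Noether's problem over $\Cc$ \cite{Sal84} have class $2$, and they have no generic polynomial over any field of characteristic $0$.

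\subsection{Main results} \label{ssec:intro_1}

With one parameter, the answer is mostly negative. D\`ebes, K\"onig, Legrand and Neftin \cite{DKLN} showed that, unless $G\subset{\rm PGL}_2(\Cc)$, the Galois covers of $\Pp^1_\Cc$ of group $G$ are not all pullbacks of covers with a bounded branch point number. Over number fields, a non-cyclic abelian subgroup of $G$ rules out finite parametric sets of covers of the line \cite{KLN19}.

We show that the situation changes with more parameters. Recall that $G$ is {\it $2$-Engel} if every element commutes with all its conjugates. All groups of nilpotency class at most $2$ and all groups of exponent $3$ are $2$-Engel.

\begin{theorem} \label{thm:main1}
Let $G$ be a finite $2$-Engel group and $k$ a number field. Then there is a {\bf finite} $k$-parametric set of $k$-regular families of group $G$.
\end{theorem}

There is no restriction on the order of $G$, on the roots of unity in $k$, or on the ramification of the extensions. By \cite{SX26}, the theorem applies to almost all finite groups, counted by order.

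One family is not always enough. The next result gives a sufficient condition, which is sharp for the primes $\ell$ such that $\zeta_\ell\notin k$.

\begin{theorem} \label{thm:main2}
Let $k$ be a number field.

\noindent
{\rm (a)} Let $G$ be a finite $2$-Engel group. Assume $\zeta_\ell\notin k_v$ for every prime $\ell$ dividing $|G|$ and every place $v\mid\ell$ of $k$. Then there is a {\bf single} $k$-regular family of group $G$ which is $k$-parametric. In particular, this holds if $k=\Qq$ and $|G|$ is odd.

\noindent
{\rm (b)} Let $\ell$ be a prime such that $\zeta_\ell\notin k$ and $\zeta_\ell\in k_v$ for some $v\mid\ell$. Then there are a group $G$ of order $\ell^9$ and class $2$, and two Galois extensions of $k$ of group $G$, which are not specializations of the same $k$-regular Galois cover of $\Pp^1_k$ of group $G$.
\end{theorem}

Part (b) applies, e.g., to $k=\Qq(\sqrt6)$ and $\ell=3$. Part (a) shows that Saltman's groups of odd order have a parametric polynomial over $\Qq$.

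Finite parametric sets were previously available for groups with a generic polynomial (see \cite{Sal82}) and for abelian groups, by the theory of tori \cite{CTS77}. Schneps \cite{Sch92} parametrized the cyclic extensions of degree $8$ of $\Qq$, for which there is no generic polynomial. The closest work to ours is that of Krashen and Neftin \cite{KrN25}. They relate the number of families needed to the number of $R$-equivalence classes of $G$-extensions, determine these classes for some basic families of groups, and deduce parametrizations in the absence of generic extensions.

If the base is no longer required to be rational, very few parameters are needed. Let $\pd_k(G)$ be the {\it parametric dimension} of K\"onig and Neftin \cite{KN22} (see \S\ref{ssec:basics_1}). It is at most the essential dimension $\ed_k(G)$, and the inequality can be strict \cite{KN22}. The gap can in fact be exponential:

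\begin{theorem} \label{thm:main3}
Let $k$ be a number field and $G$ a finite group of class at most $2$ and exponent $n$, generated by $d\geq2$ elements. Then $\pd_k(G)\leq n^5d^2$.
\end{theorem}

For example, let $G$ be extraspecial of order $\ell^{2r+1}$ and odd exponent $\ell$. Then $\pd_k(G)\leq4\ell^5r^2$, while $\ed_k(G)\geq\ed_\Cc(G)=\ell^r$ by \cite{KM08}.

\subsection{Application} \label{ssec:intro_2}

The {\it Beckmann--Black arithmetic lifting property}, in the form considered in \cite[\S1.2]{DKLN}, asks that any given Galois extensions $E_1/k,\ldots,E_N/k$ of group $G$ be specializations of one $k$-regular Galois cover of $\Pp^1_k$ of group $G$. Even for $N=1$, it is known over number fields for few groups; see the introduction of \cite{Leg21}.

\begin{corollary} \label{cor:intro}
Let $G$ be a finite $2$-Engel group and $k$ a number field.

\noindent
{\rm (a)} The $G$-extensions of $k$ can be divided into finitely many classes with the following property. Given $E_1,\ldots,E_N$ in one class and distinct $t_1,\ldots,t_N\in k$, some $k$-regular Galois cover of $\Pp^1_k$ of group $G$ has fiber $E_i$ above $t_i$ for all $i$. In particular, the set $H^1(k,G)/R$ is finite.

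\noindent
{\rm (b)} Under the assumption of Theorem \ref{thm:main2}{\rm (a)}, one class suffices. In particular, if $|G|$ is odd, the Beckmann--Black lifting property holds over $\Qq$ for every $N\geq1$.
\end{corollary}

The finiteness in (a) is an instance of the open finiteness problem for $R$-equivalence on homogeneous spaces over number fields; see \cite[\S3.2.2]{Wit18}.

\begin{remark}
(a) The case $N=1$ of Corollary \ref{cor:intro} only uses Lemma \ref{lem:family}, which is close to Legrand's theorem on embedding problems with abelian kernel \cite[Theorem 4.1]{Leg21}. The new point is that a bounded number of families accounts for all extensions. Over $\Qq^{\rm ab}$, the case $N=1$ for nilpotent groups is the subject of \cite{Bas11}. That the case $N=2$ can fail over some number field was observed by Colliot-Th\'el\`ene \cite[Appendix]{CT00}.

\noindent
(b) We do not settle the Beckmann--Black problem for general finite groups. Nor do we decide whether one family suffices over $\Qq$ when $G$ is a $2$-Engel group of even order.
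\end{remark}

\subsection{Methods and organization of the paper}

A $G$-extension can be twisted by a Kummer class along an abelian normal subgroup, and a fixed sequence of such twists is parametrized by a regular family. This is the classical wreath product construction (see \cite{Sal82,Leg21}), in a form borrowed from flasque resolutions \cite{CTS77}.

To prove Theorem \ref{thm:main1}, we use twists to {\it move ramified primes}. First, any extension is twisted into one with boundedly many ramified primes. The class groups involved then have bounded $\ell$-rank. As a result, each remaining prime can be exchanged for any prime from a set whose density is bounded below. By averaging, among sufficiently many extensions, many can be moved to the same ramified primes, and then two of them coincide. We never need to compute the classes, nor the obstructions that separate them.

Theorem \ref{thm:main2}(a) instead lifts all $G$-extensions to one iterated semidirect product, by means of Neukirch's local-global principle.

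Terminology, twists, and the proof of Corollary \ref{cor:intro} are in \S\ref{sec:notation}. Theorems \ref{thm:main1}, \ref{thm:main2} and \ref{thm:main3} are proved in \S\ref{sec:finite}, \S\ref{sec:single} and \S\ref{sec:pd}, respectively.

\section{Notation, terminology, and prerequisites} \label{sec:notation}

\subsection{Basic terminology} \label{ssec:basics_1}

Throughout, $k$ is a number field, $G$ is a finite group and $n$ is its exponent. The absolute Galois group of a field $K$ is denoted by $\Gamma_K$. A \textit{\textbf{$G$-extension}} of $k$ is an element of $H^1(k,G)$, i.e., a continuous homomorphism $\varphi:\Gamma_k\rightarrow G$ up to conjugation. We do not require $\varphi$ to be surjective. The set of finite primes $p\nmid n$ of $k$ at which $\varphi$ ramifies is denoted by $\Ram(\varphi)$.

A \textit{\textbf{family}} is a pair $(U,\Phi)$, where $U$ is a non-empty affine open subset of some $\Aa^m_k$ and $\Phi:\pi_1(U)\rightarrow G$ is a continuous homomorphism. Its \textit{\textbf{geometric group}} is $\Phi(\pi_1(U_{\overline k}))$, and it is \textit{\textbf{$k$-regular}} if this group is $G$. Each $u\in U(k)$ gives a \textit{\textbf{fiber}} $\Phi_u\in H^1(k,G)$. The relation ``to be fibers of one family with $m=1$'' generates \textit{\textbf{$R$-equivalence}}.

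To pass from a family $Y\rightarrow U$ to a polynomial, pick generators $b_i$ of the $\mathcal O(U)$-module $\mathcal O(Y)$ and new variables $y_i$. Every fiber is then split by a separable specialization of $\prod_{g\in G}(Z-\sum_iy_i\,g(b_i))$, and generated by its roots.

The \textit{\textbf{parametric dimension}} $\pd_k(G)$ is the least $d$ such that finitely many $G$-torsors over $k$-varieties of dimension at most $d$ have all $G$-extensions of $k$ among their fibers.

For $g\in G$, let $M_g$ be the normal closure of $g$. Thus $G$ is $2$-Engel if and only if every $M_g$ is abelian. In this case, $G$ is nilpotent by Fitting's theorem, and its Sylow subgroups are $2$-Engel. Products of $k$-regular families are $k$-regular, and $H^1(k,-)$ commutes with products. Hence {\it it suffices to prove Theorems \ref{thm:main1} and \ref{thm:main2}{\rm (a)} for groups of prime power order.}

\subsection{Twists and families} \label{ssec:basics_2}

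Let $U$ be a connected $k$-scheme, $\varphi:\pi_1(U)\rightarrow G$ a homomorphism, and $M$ an abelian normal subgroup of $G$. Let $\pi_1(U)$ act on $M$ by conjugation through $\varphi$, and set
$$X=\Hom(\mu_n,M),\qquad B=\mu_n^X.$$
The action on $X$ is given by $(\gamma x)(\zeta)=\varphi(\gamma)\,x(\gamma^{-1}\zeta)\,\varphi(\gamma)^{-1}$, and the action on $B$ by $(\gamma b)_{\gamma x}=\gamma(b_x)$. The map
$$\ev:B\rightarrow M,\qquad b\mapsto\prod_{x\in X}x(b_x)$$
is a surjective equivariant homomorphism.

The finite set $X$ defines a finite \'etale cover $U_X\rightarrow U$. A unit $w$ on $U_X$ is an equivariant collection $(w_x)_{x\in X}$ of units on the universal cover of $U$. Choosing $n$th roots $r_x$ of the $w_x$ gives the Kummer cocycle
$$c_w:\pi_1(U)\rightarrow B,\qquad c_w(\gamma)_{\gamma x}=\gamma(r_x)/r_{\gamma x}.$$

\begin{definition} \label{def:twist}
The \textit{\textbf{twist of $\varphi$ along $M$ by $w$}} is the homomorphism
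$$w*\varphi:\pi_1(U)\rightarrow G,\qquad\gamma\mapsto\ev(c_w(\gamma))\,\varphi(\gamma).$$
\end{definition}

Up to conjugation, $w*\varphi$ does not depend on the chosen roots, and its formation commutes with base change. As $M$ is abelian, $\varphi$ and $w*\varphi$ define the same action on $X$, and $w^{-1}*(w*\varphi)=\varphi$. So being a twist along $M$ is a symmetric relation.

If $U={\rm Spec}\,K$, we write $U_X={\rm Spec}\,K_X$. By Shapiro's lemma and Kummer theory, $w\mapsto c_w$ induces an isomorphism $K_X^*/K_X^{*n}\rightarrow H^1(K,B)$. Note that $[K_X:K]=|M|\leq|G|$.

\begin{lemma} \label{lem:family}
Let $\varphi_0\in H^1(k,G)$ and let $M_1,\ldots,M_s$ be abelian normal subgroups of $G$. There is a family whose fibers are exactly the $G$-extensions obtained by twisting $\varphi_0$ successively along $M_1,\ldots,M_s$, and whose geometric group contains $M_1,\ldots,M_s$.
\end{lemma}

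\begin{proof}
For $s=0$, take $U=\Aa^0_k$. Let $(U,\Phi)$ be a family for $M_1,\ldots,M_{s-1}$, and form $U_X$ with $M=M_s$. Choose generators $e_0=1,e_1,\ldots,e_r$ of the $\mathcal O(U)$-module $\mathcal O(U_X)$, and set $w=\sum_it_ie_i$. Let $U'\subset U\times\Aa^{r+1}$ be the open subset where the norm of $w$ is non-zero, and let $\Phi'=w*\Phi$.

For $u\in U(k)$, the $e_i$ span the \'etale algebra $k_X$ attached to $\Phi_u$. Hence the fibers of $\Phi'$ above $u$ are all the twists of $\Phi_u$ along $M_s$.

On the section $t=(1,0,\ldots,0)$, the homomorphism $\Phi'$ restricts to $\Phi$. So its geometric group contains the normal subgroups $M_1,\ldots,M_{s-1}$. Above a geometric point of $U$, the $w_x$ are independent linear forms in $t$. There, $c_w$ is a homomorphism onto $B$, and so the geometric group also contains $\ev(B)=M_s$.
\end{proof}

\subsection{Prerequisites} \label{ssec:basics_3}

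\subsubsection{Embedding problems}
We use the following case of Neukirch's theorem; see \cite{Neu79} or \cite[(9.5.5)]{NSW08}.

\begin{theorem}[Neukirch] \label{thm:neukirch}
Let $\rho:Q\rightarrow H$ be an epimorphism of finite groups and $\varphi:\Gamma_k\rightarrow H$ an epimorphism, whose kernel has fixed field $K$. Assume $\ker\rho$ is solvable, of order prime to the number of roots of unity in $K$. If $\varphi|_{\Gamma_{k_v}}$ lifts to $Q$ for every place $v$, then $\varphi$ lifts to an epimorphism $\Gamma_k\rightarrow Q$. The lift can be chosen conjugate to given local lifts at finitely many places.
\end{theorem}

\subsubsection{Lattices over cyclic groups}
For the next result, due to Endo and Miyata, see \cite{EM75} or \cite[Proposition 2]{CTS77}.

\begin{theorem} \label{thm:EM}
Let $\Delta$ be a finite cyclic group and $\Lambda$ a $\Delta$-lattice with $H^1(\Delta',\Lambda)=0$ for all subgroups $\Delta'\subset\Delta$. Then $\Lambda$ is a direct summand of a permutation lattice.
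\end{theorem}

\subsubsection{From affine space to the line}

\begin{proof}[Proof of Corollary \ref{cor:intro} assuming Theorems \ref{thm:main1} and \ref{thm:main2}]
Assign each $G$-extension to one of the finitely many families of which it is a fiber. Let $(U,\Phi)$ be one of them, with $U\subset\Aa^m_k$, and suppose $E_i=\Phi_{u_i}$ for $i=1,\ldots,N$.

Since the family is $k$-regular, Hilbert's irreducibility theorem gives $u',u''\in U(k)$ whose fibers are linearly disjoint field extensions of group $G$. By interpolation, there is a polynomial map $f:\Aa^1_k\rightarrow\Aa^m_k$ which sends $t_i$ to $u_i$ for all $i$, and two further rational points to $u'$ and $u''$. Pull $\Phi$ back to $f^{-1}(U)$. The resulting extension of $k(T)$ has group $G$, since one of its fibers does. Its constant field lies in two linearly disjoint extensions of $k$, and so equals $k$. This is the required cover.
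\end{proof}

\section{Proof of Theorem \ref{thm:main1}} \label{sec:finite}

In this section, $G$ is a non-trivial $2$-Engel group whose order is a power of a prime $\ell$.

\subsection{Reduction to Theorem \ref{thm:pigeon}}

Say that two $G$-extensions of $k$ are at {\it distance at most $s$} if one is obtained from the other by at most $s$ successive twists, each along some subgroup $M_g$. This relation is symmetric.

\begin{theorem} \label{thm:pigeon}
Set $s=4|G|^2$. There is an integer $m$, depending only on $k$ and $G$, such that, among any $m$ $G$-extensions of $k$, two are at distance at most $s$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main1} assuming Theorem \ref{thm:pigeon}]
A set of $G$-extensions in which no two are at distance at most $s$ has fewer than $m$ elements. Let $\Sigma$ be a maximal such set. Then every $G$-extension is at distance at most $s$ from some $\varphi_0\in\Sigma$.

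For each $\varphi_0\in\Sigma$, apply Lemma \ref{lem:family} to the list of all $M_g$ ($g\in G$), repeated $s$ times. The resulting family is $k$-regular. Since a twist can be trivial ($w=1$), its fibers include all extensions at distance at most $s$ from $\varphi_0$.
\end{proof}

\subsection{Ramification of twists}

Let $\varphi\in H^1(k,G)$ and let $M$ be an abelian normal subgroup of $G$. For a prime $p\neq\infty$ of $k$ not dividing $n$, fix inertia and decomposition groups $I_p\subset D_p\subset\Gamma_k$. By a prime of $k_X$, we mean a prime of one of its field factors.

\begin{lemma} \label{lem:ram}
{\rm (a)} Let $w\in k_X^*$ have valuation divisible by $n$ at all primes above $p$. Then $\varphi$ and $w*\varphi$ have conjugate restrictions to $I_p$.

\noindent
{\rm (b)} Assume $\varphi(I_p)\subset M$. Then there is a prime $\fp$ of $k_X$ above $p$ with the following property. If $w\in k_X^*$ has valuation $-1$ modulo $n$ at $\fp$, and $0$ modulo $n$ at the other primes above $p$, then $w*\varphi$ is unramified at $p$.
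\end{lemma}

\begin{proof}
Let $F$ be the maximal unramified extension of $k_p$. The restriction of $c_w$ to $I_p$ represents the class of $w$ in
$$H^1(F,B)=(k_X\otimes_kF)^*/(k_X\otimes_kF)^{*n}.$$
As $p\nmid n$, units are $n$th powers in every finite extension of $F$. So this class only depends on the valuations of $w$ above $p$, modulo $n$. Cohomologous cocycles give conjugate twists, which proves (a).

For (b), let $\varpi$ be a uniformizer of $k_p$, and let $\theta:I_p\rightarrow\mu_n$ be the tame character $\gamma\mapsto\gamma(\varpi^{1/n})/\varpi^{1/n}$. It is surjective and $D_p$-equivariant. The group $\varphi(I_p)$ is cyclic of order dividing $n$, so $\varphi|_{I_p}=y\circ\theta$ for a unique $y\in X$. By equivariance of $\theta$, the point $y$ is fixed by $D_p$. It therefore defines a prime $\fp$ of $k_X$ above $p$, with completion $k_p$.

If $w$ is as in (b), its class in $H^1(F,B)$ is that of the element $w'$ with $w'_y=\varpi^{-1}$ and $w'_x=1$ for $x\neq y$. For $\gamma\in I_p$, we get $\ev(c_{w'}(\gamma))=y(\theta(\gamma))^{-1}=\varphi(\gamma)^{-1}$. Hence $w*\varphi$ is trivial on $I_p$.
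\end{proof}

\begin{lemma} \label{lem:few}
Set $c=|G|^2$. Every $G$-extension $\varphi$ of $k$ is at distance at most $|G|$ from an extension $\varphi'$ with $|\Ram(\varphi')|\leq c$.
\end{lemma}

\begin{proof}
We run through the elements $g\in G$, twisting once along $M=M_g$ for each. At a given step, consider the ramified primes $p\nmid n$ of the current extension whose inertia group lies in $M$, and the primes $\fp$ attached to them by Lemma \ref{lem:ram}(b). For each field factor $K$ of $k_X$, let $\mathfrak a_K$ be the product of those $\fp$ which are primes of $K$. Choose a prime $\fq_K$ of $K$ in the ideal class of $\mathfrak a_K$, and a generator $w_K$ of $\fq_K\mathfrak a_K^{-1}$. Twist by $w=(w_K)_K$. Call the primes of $k$ below the $\fq_K$ {\it auxiliary}. There are at most $|G|$ of them at each step, and so at most $c$ in all.

Let $p\nmid n$ be a prime which is not auxiliary at any step. By Lemma \ref{lem:ram}, each step either makes $p$ unramified, or preserves its inertia group up to conjugation. The first alternative holds whenever this group lies in $M$. Since $\varphi(I_p)=\langle g\rangle\subset M_g$ for some $g$, the prime $p$ is unramified at the end.
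\end{proof}

\subsection{Some finiteness estimates}

The point of the next lemma is that the bounds do not depend on which primes ramify.

\begin{lemma} \label{lem:bounds}
There are constants $C$ and $h$, depending only on $k$ and $G$, such that the following hold for every set $S$ of at most $c$ primes of $k$.

\noindent
{\rm (a)} At most $C$ extensions $\varphi\in H^1(k,G)$ satisfy $\Ram(\varphi)\subset S$.

\noindent
{\rm (b)} If $\Ram(\varphi)\subset S$ and $M$ is an abelian normal subgroup of $G$, then $|\Cl(K)/n\Cl(K)|\leq h$ for every field factor $K$ of $k_X$.
\end{lemma}

\begin{proof}
For $L\in\{k,k(\mu_n)\}$, let $\mathcal G_L$ be the Galois group of the maximal pro-$\ell$ extension of $L$ unramified outside $S$, $\ell$ and $\infty$. Its minimal number of generators is the dimension of $\Hom(\mathcal G_L,\Zz/\ell\Zz)$. The degree $[L(\mu_\ell):L]$ is prime to $\ell$. So, by Kummer theory, this space embeds into the group of classes in $L(\mu_\ell)^*/L(\mu_\ell)^{*\ell}$ whose valuations are divisible by $\ell$ at all primes not above $S$ or $\ell$. That group is an extension of a subgroup of the $\ell$-torsion of the class group of $(S\cup\ell)$-integers by the $(S\cup\ell)$-units modulo $\ell$th powers. By Dirichlet's unit theorem, both groups $\mathcal G_L$ are generated by $d$ elements, where $d$ only depends on $k$, $n$ and $c$. This gives (a), with $C=|G|^d$.

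In (b), the field $K$ is contained in the compositum of $k(\mu_n)$ and the fixed field of $\ker\varphi$. Hence $K(\mu_n)$ corresponds to a subgroup of index at most $|G|$ in $\mathcal G_{k(\mu_n)}$. By Schreier's formula, this subgroup is generated by $d|G|$ elements.

Let $H/K$ be the unramified abelian extension of group $\Cl(K)/n\Cl(K)$. The extension $H(\mu_n)/K(\mu_n)$ is unramified and abelian of exponent dividing $n$. Its Galois closure over $k(\mu_n)$ is an $\ell$-extension, unramified outside $S$, $\ell$ and $\infty$. So its group is a quotient of the above subgroup, and has order at most $n^{d|G|}$. Since $[K(\mu_n):K]\leq n$, we can take $h=n^{d|G|+1}$.
\end{proof}

\begin{lemma} \label{lem:move}
Set $\delta=1/(h|G|)$. Let $\varphi$ be a $G$-extension of $k$ with $|\Ram(\varphi)|\leq c$, and let $p\nmid n$ be a prime of $k$. Consider the primes $q\nmid n$ of $k$ for which some $\varphi'$ at distance at most $1$ from $\varphi$ satisfies
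$$\Ram(\varphi')\subset(\Ram(\varphi)\setminus\{p\})\cup\{q\}.$$
These primes form a set of lower Dirichlet density at least $\delta$.
\end{lemma}

\begin{proof}
Write $\varphi(I_p)=\langle g\rangle$ and take $M=M_g$. Let $\fp$ be given by Lemma \ref{lem:ram}(b), and let $K$ be the corresponding field factor of $k_X$. Suppose a prime $\fq\nmid n$ of $K$ has the same class as $\fp$ in $\Cl(K)/n\Cl(K)$. Then some $w\in K^*$ has divisor congruent to $\fq-\fp$ modulo $n$. Extend $w$ by $1$ on the other factors of $k_X$. By Lemma \ref{lem:ram}, the twist $\varphi'=w*\varphi$ has the required property for the prime $q$ below $\fq$.

By Lemma \ref{lem:bounds}(b) and Chebotarev's theorem, these primes $\fq$ have density at least $1/h$ in $K$. The same is true of those with residue degree $1$ over $k$. Each prime of $k$ lies below at most $[K:k]\leq|G|$ of them, which gives the bound.
\end{proof}

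\subsection{Proof of Theorem \ref{thm:pigeon}}

Fix $m>C\delta^{-c}$, and let $\varphi_1,\ldots,\varphi_m$ be $G$-extensions of $k$.

\vskip 2mm
\noindent
{\it First step: Bounding the number of ramified primes.} By Lemma \ref{lem:few}, each $\varphi_i$ is at distance at most $|G|$ from some $\varphi_i^{(0)}$ such that
$$\Ram(\varphi_i^{(0)})\subset\{p_{i,1},\ldots,p_{i,c}\},$$
for suitable primes $p_{i,j}\nmid n$. Set $J_0=\{1,\ldots,m\}$.

\vskip 2mm
\noindent
{\it Second step: Moving the primes to common positions.} We construct primes $q_1,\ldots,q_c$ and subsets $J_0\supset J_1\supset\cdots\supset J_c$, with $|J_j|\geq\delta^jm$, such that the following holds. For every $i\in J_j$, there is an extension $\varphi_i^{(j)}$, at distance at most $j$ from $\varphi_i^{(0)}$, with
$$\Ram(\varphi_i^{(j)})\subset\{q_1,\ldots,q_j,\,p_{i,j+1},\ldots,p_{i,c}\}.$$

Suppose this is done for some $j<c$. For $i\in J_j$, let $A_i$ be the set of primes given by Lemma \ref{lem:move} for $\varphi_i^{(j)}$ and $p_{i,j+1}$. The function $q\mapsto|\{i\in J_j:q\in A_i\}|$ has lower Dirichlet mean at least $\delta|J_j|$. Hence some prime $q_{j+1}$ belongs to $A_i$ for at least $\delta|J_j|$ indices $i$. Let $J_{j+1}$ be the set of these indices, and let the $\varphi_i^{(j+1)}$ be the corresponding twists.

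\vskip 2mm
\noindent
{\it Conclusion.} We have $|J_c|>C$, and $\Ram(\varphi_i^{(c)})\subset\{q_1,\ldots,q_c\}$ for all $i\in J_c$. By Lemma \ref{lem:bounds}(a), $\varphi_i^{(c)}=\varphi_{i'}^{(c)}$ for some $i\neq i'$. So $\varphi_i$ and $\varphi_{i'}$ are at distance at most $2(|G|+c)\leq s$. \qed

\section{Proof of Theorem \ref{thm:main2}} \label{sec:single}

\subsection{Proof of Theorem \ref{thm:main2}(a)}

We may assume that $G$ is an $\ell$-group, and that $\zeta_\ell\notin k_v$ for all $v\mid\ell$. In particular, $\ell$ is odd and $\zeta_\ell\notin k$.

For $g\in G$, let $A_g=\bigoplus_ZZ$, where $Z$ runs over the distinct conjugates of $\langle g\rangle$. The group $G$ acts on $A_g$ by conjugation. As $M_g$ is abelian, multiplication defines an equivariant homomorphism $\pi:A_g\rightarrow M_g$.

\begin{lemma} \label{lem:cyclic}
Let $\varphi:\Gamma_k\rightarrow G$ be a homomorphism, and let $a:\Gamma_k\rightarrow A_g$ be a cocycle for the action through $\varphi$. Then $\gamma\mapsto\pi(a(\gamma))\varphi(\gamma)$ is a twist of $\varphi$ along $M_g$.
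\end{lemma}

\begin{proof}
Let $X'$ be the disjoint union of the sets $\Hom(\mu_n,Z)$, and let $B'=\mu_n^{X'}$. There is an evaluation map $\ev':B'\rightarrow A_g$. The natural map $X'\rightarrow X=\Hom(\mu_n,M_g)$ induces a map $B'\rightarrow B$, by taking products over its fibers, and $\pi\circ\ev'$ is the composite of this map with $\ev$. Every class in $H^1(k,B)$ is a Kummer class. So it suffices to show that $\ev'$ is surjective on $H^1$.

By Shapiro's lemma, we are reduced to the following claim. Let $K$ be a number field, $Z$ a $\Gamma_K$-module which is cyclic of order dividing $n$, and $Y=\Hom(\mu_n,Z)$. Then $H^1(K,\mu_n^Y)\rightarrow H^1(K,Z)$ is surjective.

As $\ell$ is odd, $\Gamma_K$ acts on the cyclic $\ell$-group $Y$ through a cyclic group $\Delta$. Consider the exact sequence
$$0\rightarrow\Lambda\rightarrow\Zz[Y]\rightarrow Y\rightarrow0.$$
For every $\Delta'\subset\Delta$, the map $\Zz[Y]^{\Delta'}\rightarrow Y^{\Delta'}$ is onto and $H^1(\Delta',\Zz[Y])=0$. So $H^1(\Delta',\Lambda)=0$. By Theorem \ref{thm:EM} and Hilbert's Theorem 90, we get $H^1(K,\Lambda\otimes\overline K{}^*)=0$.

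Since ${\rm Tor}(Y,\overline K{}^*)=Y\otimes\mu_n=Z$, tensoring the above sequence with $\overline K{}^*$ gives
$$0\rightarrow Z\rightarrow\Lambda\otimes\overline K{}^*\rightarrow\Zz[Y]\otimes\overline K{}^*\rightarrow0.$$
Its connecting map $K_Y^*\rightarrow H^1(K,Z)$ is therefore onto. The inclusion $n\Zz[Y]\subset\Lambda$ maps the Kummer sequence of $\Zz[Y]\otimes\overline K{}^*$ to this sequence. The map is the identity on the right-hand term and evaluation $\mu_n^Y\rightarrow Z$ on the left-hand term. Hence the connecting map factors through $H^1(K,\mu_n^Y)$, which proves the claim.
\end{proof}

Let $g_1,\ldots,g_s$ be the list of the elements of $G$, written out twice. Define $\ell$-groups $Q_i$ and homomorphisms $\rho_i:Q_i\rightarrow G$ by $Q_0=\{1\}$ and
$$Q_i=A_{g_i}\rtimes Q_{i-1},\qquad\rho_i(a,y)=\pi(a)\rho_{i-1}(y),$$
where $Q_{i-1}$ acts on $A_{g_i}$ through $\rho_{i-1}$. We view $Q_{i-1}$ as a subgroup of $Q_i$, so that $\rho_i$ extends $\rho_{i-1}$. Set $Q=Q_s$ and $\rho=\rho_s$. The map $\rho$ is onto.

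\begin{lemma} \label{lem:lift}
Every homomorphism $\varphi:\Gamma_k\rightarrow G$ lifts along $\rho:Q\rightarrow G$.
\end{lemma}

\begin{proof}
The fixed field of $\ker\varphi$ is an $\ell$-extension of $k$, and so does not contain $\zeta_\ell$. Apply Theorem \ref{thm:neukirch} to the image of $\varphi$ and its preimage in $Q$. It remains to find a lift at each place $v$.

If $v$ is archimedean, $\varphi$ is trivial at $v$, as $\ell$ is odd. If $v\mid\ell$, then $\zeta_\ell\notin k_v$, so the maximal pro-$\ell$ quotient of $\Gamma_{k_v}$ is free by Shafarevich's theorem \cite[(7.5.11)]{NSW08}. In both cases there is a lift.

Otherwise, $\varphi$ is tame at $v$. It is then given by a pair $\sigma,\tau\in G$ with $\sigma\tau\sigma^{-1}=\tau^q$, where $q$ is the norm of $v$. We have to lift this pair to a pair of elements of $Q$ with the same relation. Choose $i<j$ with $g_i=\sigma$ and $g_j=\tau$. Let $\tilde\sigma$ be the element $\sigma$ of the summand $\langle\sigma\rangle$ of $A_{g_i}$, and $\tilde\tau$ the element $\tau$ of the summand $\langle\tau\rangle$ of $A_{g_j}$. These elements map to $\sigma$ and $\tau$. Moreover, $\tilde\sigma\in Q_{j-1}$ acts on $A_{g_j}$ as conjugation by $\sigma$, which normalizes $\langle\tau\rangle$. Hence $\tilde\sigma\tilde\tau\tilde\sigma^{-1}=\tilde\tau^q$.
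\end{proof}

To conclude, let $\varphi\in H^1(k,G)$ and let $\theta:\Gamma_k\rightarrow Q$ be a lift. Denote its projection to the quotient $Q_i$ by $\theta_i$, and set $\varphi_i=\rho_i\circ\theta_i$. Then $\varphi_0$ is trivial and $\varphi_s=\varphi$. Writing $\theta_i=(a_i,\theta_{i-1})$, we see that $a_i$ is a cocycle with values in $A_{g_i}$, and that $\varphi_i=\pi(a_i)\varphi_{i-1}$. By Lemma \ref{lem:cyclic}, $\varphi_i$ is a twist of $\varphi_{i-1}$ along $M_{g_i}$.

Thus $\varphi$ is a fiber of the family attached by Lemma \ref{lem:family} to the trivial extension and to $M_{g_1},\ldots,M_{g_s}$. This family is $k$-regular and does not depend on $\varphi$. \qed

\subsection{Proof of Theorem \ref{thm:main2}(b)}

The obstruction is an unramified Brauer class of the kind used by Saltman \cite{Sal84}. Note that $\ell$ is odd. Let $G$ be the quotient of the free group of class $2$ and exponent $\ell$ on $x_1,x_2,x_3,x_4$ by the central element $[x_1,x_2][x_3,x_4]$. It has order $\ell^9$. With $V=G/G'$, we have $G'=\Lambda^2V/\langle\omega\rangle$, where $\omega=x_1\wedge x_2+x_3\wedge x_4$ is not decomposable. Hence the centralizer of any $\tau\notin G'$ is $\langle\tau\rangle G'$.

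\vskip 2mm
\noindent
{\it First step: Cup products are constant along covers.} Let $\Phi:\Gamma_{k_v(T)}\rightarrow G$ be a homomorphism and $\chi,\chi'\in\Hom(G,\Zz/\ell\Zz)$. Since $\zeta_\ell\in k_v$, we may view $\alpha=\Phi^*\chi\cup\Phi^*\chi'$ as a Brauer class.

At a closed point of $\Pp^1_{k_v}$, the inertia group of $\Phi$ is generated by an element $\tau$ of order dividing $\ell$. It is central in the decomposition group $D$, again because $\zeta_\ell\in k_v$. If $\tau\in G'$, both characters are unramified at this point. If $\tau\notin G'$, then $D\subset\langle\tau\rangle G'$. The two characters are then linearly dependent on $D$, and their cup product vanishes there, as $\ell$ is odd. In both cases, $\alpha$ has trivial residue.

So $\alpha$ comes from ${\rm Br}(k_v)$, by Faddeev's theorem. It follows that $\varphi^*\chi\cup\varphi^*\chi'$ is the same for all fibers $\varphi$ of $\Phi$ above unramified $k_v$-points.

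\vskip 2mm
\noindent
{\it Second step: The two extensions.} The maximal pro-$\ell$ quotient of $\Gamma_{k_v}$ is a Demushkin group of even rank $r=[k_v:\Qq_\ell]+2\geq4$. It has generators $z_1,\ldots,z_r$, subject to the single relation
$$z_1^{\ell^a}[z_1,z_2][z_3,z_4]\cdots[z_{r-1},z_r]=1,$$
for some $a\geq1$, and the characters dual to $z_1$ and $z_2$ have non-zero cup product \cite[\S3.9 and (7.5.11)]{NSW08}. Sending $z_i$ to $x_i$ for $i\leq4$, and the other generators to $1$, defines a homomorphism $\psi:\Gamma_{k_v}\rightarrow G$.

Since $\zeta_\ell\notin k$, Theorem \ref{thm:neukirch} with $H=\{1\}$ gives Galois extensions $E_1/k$ and $E_2/k$ of group $G$ such that $v$ splits completely in $E_1$, and $E_2$ is given by $\psi$ at $v$. Over $k_v$, all cup products of characters of $G$ vanish for $E_1$, and some cup product is non-zero for $E_2$. Both properties are independent of how the Galois groups are identified with $G$. By the first step, $E_1$ and $E_2$ are not fibers of the same cover. \qed

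\section{Proof of Theorem \ref{thm:main3}} \label{sec:pd}

We use that a group of class $2$ is a quotient of a group with a small faithful representation. For extraspecial groups, this was exploited by Meyer and Reichstein \cite{MR10} to show that essential dimension can increase in quotients.

Write $G/G'=\bigoplus_{i=1}^d\Zz/e_i\Zz$, and lift the standard generators to $g_1,\ldots,g_d\in G$. They generate $G$, as $G$ is nilpotent. Let $F$ be the group generated by $x_1,\ldots,x_d$, subject to the following relations: $x_i^n=1$, and all $x_i^{e_i}$ and all $[x_i,x_j]$ are central. The kernel $N$ of the epimorphism $F\rightarrow G$, $x_i\mapsto g_i$, lies in the subgroup generated by these central elements. So $N$ is central, of exponent dividing $n$.

For $i<j$, the subgroup $F_{ij}=\langle x_i,x_j\rangle$ has order at most $n^3$. Killing the other generators defines a retraction $F\rightarrow F_{ij}$. Every element of $F$ has the form $\prod_ix_i^{a_i}\prod_{i<j}[x_i,x_j]^{b_{ij}}$. If it is killed by all the retractions, then $n$ divides every $a_i$, as one sees in the abelianizations, and then every factor $[x_i,x_j]^{b_{ij}}$ is trivial. Hence $V=\bigoplus_{i<j}k[F_{ij}]$ is a faithful representation of $F$, of dimension at most $n^3d^2$.

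Set $D=n[k(\mu_n):k]\leq n^2$ and $W=V/N$. The group $G$ acts faithfully on $W$, and so on $\Sym^DW$. Let $Y\subset\Sym^DW$ be the dense open subset on which the action is free. Then $\dim Y\leq n^5d^2$. We show that every $\varphi\in H^1(k,G)$ is a fiber of the torsor $Y\rightarrow Y/G$. This amounts to finding a $k$-point on the form $Y^\varphi$ of $Y$ defined by $\varphi$.

The obstruction to lifting $\varphi$ to $F$ lies in $H^2(k,N)$. Over $k(\mu_n)$, it becomes a tuple of Brauer classes killed by $n$. These are non-trivial at finitely many places only, and such a place can be real only if $n=2$. By weak approximation and Krasner's lemma, there is an extension $L/k(\mu_n)$ of degree $n$ with local degree $n$ at each of these places. It splits all the classes. Thus $[L:k]=D$, and $\varphi|_{\Gamma_L}$ lifts to some $\theta:\Gamma_L\rightarrow F$.

By Hilbert's Theorem 90, the form $V^\theta$ is an affine space over $L$, and it maps onto $W^\varphi_L$. Taking Weil restrictions, and sending an $L$-point to the sum of its $D$ conjugates, gives dominant $k$-morphisms
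$$R_{L/k}(V^\theta)\longrightarrow R_{L/k}(W^\varphi_L)\longrightarrow\Sym^D(W^\varphi)=(\Sym^DW)^\varphi.$$
The source is an affine space over $k$. So $k$-points are dense in the target, and $Y^\varphi(k)\neq\emptyset$. \qed

\end{document}
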